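\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\mathrm{sm}}
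\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\newenvironment{steps}{\begin{enumerate}[label=\textsl{Step} \arabic{enumi}., wide=13pt, itemsep=10pt]}{\end{enumerate}}

\title[Rigid K3 Fibrations and Q.E.D. Equivalence]{Rigid K3 Fibrations and Q.E.D. Equivalence in Kodaira Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Catanese asked whether varieties with the same dimension and Kodaira dimension can be connected by birational maps, deformations with canonical singularities and quasi-\'etale maps, and he proved this for surfaces which are not of general type. We show that, for algebraic deformations, the answer is negative already for threefolds of Kodaira dimension one. More generally, there are infinitely many equivalence classes in dimension $n$ and Kodaira dimension $\kappa$ whenever $1\le \kappa\le n-2$. Our examples are K3 fibrations over covers of Shimura curves. In dimension three we classify them by one rational number.
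\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All varieties in this paper are defined over $\bC$. A surjective morphism between complete normal varieties is called \textit{quasi-\'etale} if it is \'etale outside a subset of codimension at least two in the source.
\vspace*{10pt}

Varieties of a given dimension and Kodaira dimension usually form infinitely many deformation families, even up to birational equivalence. Catanese \cite{Cat04,Cat07} proposed a much coarser classification. His \textit{algebraic quasi-\'etale deformation equivalence}, or \textit{A.Q.E.D. equivalence}, is the equivalence relation on complete varieties with canonical singularities generated by
\begin{itemize}
\item birational maps,
\item flat proper algebraic families over a connected base, all of whose fibers have canonical singularities, and
\item quasi-\'etale morphisms.
\end{itemize}
The dimension is preserved by these operations, and so is the Kodaira dimension, by the invariance of plurigenera. Catanese asked whether these two numbers determine the equivalence class, and posed the problem of finding the classes for each dimension and Kodaira dimension.

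For curves there is one class for each Kodaira dimension. The main theorem of \cite{Cat07} says that this remains true for surfaces of Kodaira dimension at most one. Surfaces of general type, on the other hand, fall into infinitely many classes, as Rollenske showed in the appendix to \cite{Cat07} using quotients of the bidisc. This leaves the question of whether the positive answer for special surfaces extends to higher dimension. We show that it does not. The following is a consequence of Theorem \ref{thm:three} below.

\begin{thm}\label{thm:toy}
Smooth projective threefolds of Kodaira dimension one form infinitely many A.Q.E.D. equivalence classes.
\end{thm}

By Catanese's theorem, the dimension cannot be lowered. Moreover, the obstruction cannot be seen on the base or on a single fiber of the Iitaka fibration. In our examples the bases are curves of genus at least two and the general fibers are K3 surfaces, so all the bases are equivalent, and so are all the general fibers. What survives the three operations is the image of the base in the moduli space of the fibers.

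\vspace{0.5cm}
{\textbf{\sffamily{Rigid K3 fibrations.}}}
Let $\cF_d$ be the coarse moduli space of primitively polarized K3 surfaces of degree $2d$ with Du Val singularities. The general form of our result uses the following curves in $\cF_d$.

\begin{definition}\label{def:rigid}
Let $d>1$. A \textit{rigid K3 curve of degree $2d$} is a flat projective family $\cU\to Z$ of such surfaces over a smooth projective curve of genus at least two, whose classifying map $\iota:Z\to\cF_d$ satisfies:
\begin{enumerate}
\item $\iota$ is birational onto its image, and the very general fiber of $\cU\to Z$ is smooth of Picard number one;
\item if $\Sigma\to\Delta$ is a smooth proper family of connected curves over a disc and $\Phi:\Sigma\to\cF_d$ is holomorphic, with $\Phi|_{\Sigma_0}=\iota\circ\varphi$ for some non-constant $\varphi:\Sigma_0\to Z$, then $\Phi(\Sigma)\subset\iota(Z)$.
\end{enumerate}
\end{definition}

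\begin{thm}\label{thm:exist}
For every sufficiently large prime $\ell$ there is a rigid K3 curve of degree $2\ell^2$.
\end{thm}

\begin{definition}\label{def:class}
Let $1\le\kappa\le n-2$ and $m=\lfloor (n-\kappa)/2\rfloor$. Fix rigid K3 curves $\cU_i\to Z_i$ of pairwise distinct degrees $2d_1,\dots,2d_m$, and let $\cU\to Z$ be their product. For a smooth variety $Y$ with a morphism $\varphi=(\varphi_i):Y\to Z$, put
\[X_Y:=\cU\times_ZY.\]
We call $X_Y\to Y$ a \textit{rigid K3 fibration} if every $\varphi_i$ is dominant. We write $\cK(n,\kappa,\cU)$ for the set of complete varieties with canonical singularities, of dimension $n$ and Kodaira dimension $\kappa$, which are birational to such an $X_Y$.
\end{definition}

\begin{thm}\label{thm:main}
The set $\cK(n,\kappa,\cU)$ is a union of A.Q.E.D. equivalence classes.
\end{thm}

In particular, no member of $\cK(n,\kappa,\cU)$ is equivalent to a product of curves, to a simply connected manifold, or to a variety with isotrivial Iitaka fibration.

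\vspace{0.5cm}
{\textbf{\sffamily{Counting and classifying the equivalence classes.}}}
Varying the degrees $d_i$ gives the next statement, which includes Kodaira dimension one in every dimension $n\ge3$.

\begin{cor}\label{cor:all}
If $1\le\kappa\le n-2$, then smooth projective varieties of dimension $n$ and Kodaira dimension $\kappa$ form infinitely many A.Q.E.D. equivalence classes.
\end{cor}

In dimension three, one rigid K3 curve already produces infinitely many classes, and we can list them. For a non-constant morphism $\varphi:C\to Z$ of smooth projective curves, set
\[r(\varphi):=\frac{2g(C)-2}{\deg\varphi\cdot(2g(Z)-2)}.\]

\begin{thm}\label{thm:three}
Let $\cU\to Z$ be a rigid K3 curve. Then $X_C\mapsto r(\varphi)$ induces a bijection from the set of A.Q.E.D. equivalence classes in $\cK(3,1,\cU)$ to $\bQ^{\ge1}$.
\end{thm}

Catanese also defines a coarser relation, $\bC$-Q.E.D., which allows arbitrary compact complex spaces with canonical singularities. Our argument needs a polarization along each deformation, so it does not decide the following question. It also says nothing about Kodaira dimension $\kappa\le 0$.

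\begin{ques}
Are all projective threefolds of Kodaira dimension one $\bC$-Q.E.D. equivalent?
\end{ques}

\vspace{0.5cm}
{\textbf{\sffamily{Sketch of proof.}}}
For Theorem \ref{thm:exist} we start from a Shimura curve of K3 surfaces with real multiplication by a field of degree seven, which exists by work of Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BvGS}. Its very general member has Picard number one, and its normal bundle in the moduli orbifold is negative. Negativity alone is not enough, because Definition \ref{def:rigid} concerns the coarse space, where a normal vector field may have poles at orbifold points. Smoothing a node of the total space is an example. We therefore change the lattice at two primes. The first change removes the torsion from the Fuchsian group. The second makes the orbifold points on the curve so sparse that the poles cannot outweigh the negativity.

In Theorem \ref{thm:main}, quasi-\'etale maps are controlled by the fibers, which are simply connected and have neither automorphisms nor contractible divisors. Given a deformation, we pass to a family of minimal models and extend the K3 fibration to it. The central fiber has no discriminant in its canonical bundle formula. This leaves the moduli part no room for base points, so the period map is a morphism along a general curve in the central base, and rigidity applies. The description of the moduli part by period maps is due to Fujino \cite{Fuj03} and Ambro \cite{Amb05}. Its use for controlling the degree of a classifying map appears in \cite[\S3.2]{JJZ}.

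Finally, the completeness of the invariant $r$ comes from the irreducibility of Hurwitz spaces \cite{GHS}, after passing to suitable \'etale covers.

\vspace{0.5cm}
{\textbf{\sffamily{Structure of the paper.}}}
Background material is gathered in \S\ref{sec:pre}. Rigid K3 curves are constructed in \S\ref{sec:curve}. Theorem \ref{thm:main} is proved in \S\ref{sec:qe} for quasi-\'etale maps and in \S\ref{sec:def} for deformations. Corollary \ref{cor:all} and Theorem \ref{thm:three} are derived in \S\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}
\begin{enumerate}
\item For singularities of pairs and discrepancies $a(E,X,\Delta)$ we follow \cite{KM}. A \textit{contraction} is a projective morphism $f:X\to Y$ of normal varieties with $f_*\cO_X=\cO_Y$.
\item The smooth locus of $Y$ is denoted by $Y^{\sm}$. Any rational map from $Y$ to a projective curve of positive genus is a morphism on $Y^{\sm}$.
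\item The fibers of families $\cX,\cY,\cC$ over a point $t$ are written $X_t,Y_t,C_t$.
\item By the negativity lemma, two birational varieties with canonical singularities which are proper over a base, and have nef canonical divisors over it, are crepant to each other. We use this without further comment.
\end{enumerate}

\subsection{Moduli of K3 surfaces}
Our reference is \cite{Huy}. Let
\[\Lambda_d=\langle-2d\rangle\oplus U^{\oplus2}\oplus E_8(-1)^{\oplus2}.\]
This lattice has signature $(2,19)$ and is unique in its genus \cite[Corollary 1.13.3]{Nik}. Let $\cD$ be a component of $\{[\sigma]\in\bP(\Lambda_d\otimes\bC)\mid(\sigma,\sigma)=0,\ (\sigma,\bar\sigma)>0\}$. Let $\Gamma_d$ be the group of isometries which preserve $\cD$ and act trivially on $\Lambda_d^\vee/\Lambda_d$. Then $\cF_d=\Gamma_d\backslash\cD$, and $-1\in\Gamma_d$ only for $d=1$. The Hodge bundle $\lambda$, with fiber $\bC\sigma$, extends to an ample $\bQ$-line bundle on the Baily--Borel compactification $\overline{\cF}_d$. Over the points with trivial stabilizer there is a smooth universal family.

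\subsection{Products of K3 surfaces}
A \textit{standard product} is a variety $F=S_1\times\dots\times S_m\times A$, where $A$ is a point or an elliptic curve, each $S_i$ is a smooth projective K3 surface with $\Pic S_i=\bZ h_i$ and $h_i$ ample, and the numbers $h_i^2$ are distinct and greater than $2$.

\begin{lem}\label{lem:prod}
Let $F$ be a standard product.
\begin{enumerate}
\item Every non-zero effective divisor on $F$ has positive Iitaka dimension. Every contraction from $F$ onto a curve is the projection to $A$.
\item If $F'$ is projective with canonical singularities and $K_{F'}\sim_\bQ0$, then every birational map $F\dashrightarrow F'$ is an isomorphism.
\item Every birational map between standard products is a product of isomorphisms between their factors, and $S_1\times\dots\times S_m$ has no non-trivial automorphism.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\Pic F=\bigoplus\bZ h_i\oplus\Pic A$. By the K\"unneth formula, $\sum a_ih_i+D_A$ is effective exactly when all $a_i\ge0$ and $D_A$ is effective. This gives (1), and it shows that big divisors on $F$ are ample.

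In (2) the map is crepant and $F$ is smooth, so it extracts no divisor. Hence the pullback to $F$ of an ample Cartier divisor on $F'$ has the same section ring. The pullback is big, hence ample, and (2) follows by taking $\operatorname{Proj}$.

The projections to the factors are the contractions defined by the extremal rays of the nef cone, so isomorphisms respect them. The $S_i$ are pairwise non-isomorphic and have trivial automorphism groups \cite[Corollary 15.2.12]{Huy}. This proves (3).
\end{proof}

\subsection{Canonical bundle formula}\label{sec:cbf}
Let $f:X\to Y$ be a contraction such that $X$ has canonical singularities and $K_X\sim_\bQ f^*D$. Let $Y^\circ\subset Y^{\sm}$ be the open set over which $f$ is smooth. Assume that the fibers over $Y^\circ$ are products of $m$ polarized K3 surfaces, with period map
\[\Phi=(\Phi_i):Y\dashrightarrow\textstyle\prod\overline{\cF}_{d_i}.\]
We also write $\lambda$ for the sum of the Hodge bundles on the target. The canonical bundle formula reads
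\begin{equation}\label{eq:cbf}
D\sim_\bQ K_Y+B+M.
\end{equation}
Here $B\ge0$ is supported outside $Y^\circ$, and $M$ is the pushforward of $\Phi^*\lambda$ from a model on which $\Phi$ is a morphism; see \cite{Fuj03,Kol07}. Indeed, on a cover with unipotent local monodromy, the moduli part is the canonical extension of $f_*\omega_{X/Y}$. This is the tensor product of the canonical extensions of the $m$ Hodge bundles, each of which is pulled back from $\overline{\cF}_{d_i}$.

\subsection{Families with canonical singularities}
A \textit{canonical family} is a flat proper morphism $\cX\to T$ to a smooth connected curve, whose fibers are varieties with canonical singularities. We need the following known results.

\begin{thm}\label{thm:known}
Let $\cX\to T$ be a canonical family.
\begin{enumerate}
\item $\cX$ has canonical singularities \cite{Kaw99a}, and hence each pair $(\cX,X_t)$ is plt \cite[Theorem 5.50]{KM}.
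\item The plurigenera \cite{Tak} and the numerical Kodaira dimension $\kappa_\sigma$ \textup{(}\cite{Nak}, \cite[Theorem 1.6]{Kaw99b}\textup{)} of $X_t$ do not depend on $t$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:gmm}
\leavevmode
\begin{enumerate}
\item A smooth projective variety with $\kappa\ge0$ has a good minimal model if and only if $\kappa=\kappa_\sigma$ \cite[Theorem 4.3]{GL}. It has one if the general fiber of its Iitaka fibration has one \cite{Lai}.
\item A smooth projective family over a smooth base has a relative good minimal model if one closed fiber has a good minimal model \cite[Theorem 1.2]{HMX}.
\item A klt pair which is projective over a base, and has a good minimal model over a dense open subset, has a good minimal model over the whole base \cite[Theorem 1.1]{HX}.
\end{enumerate}
\end{thm}

The next lemma is a standard consequence of the negativity lemma and torsion-freeness. We include the proof because $\cX$ need not be projective over $T$.

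\begin{lem}\label{lem:family}
Let $\cX\to T$ be a canonical family. Let $\cX'$ be projective over $T$ and birational to $\cX$ over $T$, with canonical singularities and with $K_{\cX'}$ nef over $T$.
\begin{enumerate}
\item $\cX'\to T$ is a canonical family, and $X'_t$ is birational to $X_t$ for all $t$.
\item If $f:\cX'\to\cY$ is a contraction over $T$ with $K_{\cX'}\sim_{\bQ,\cY}0$, then every $Y_t$ is normal and $X'_t\to Y_t$ is a contraction.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take a common resolution $p:W\to\cX$, $q:W\to\cX'$. By the negativity lemma,
\[G:=p^*K_\cX-q^*K_{\cX'}\ge0.\]
If $E$ is a $p$-exceptional divisor lying over $t$, then
\[a(E,\cX')\ge a(E,\cX)=a(E,\cX,X_t)+\mult_EX_t>0,\]
so $E$ is $q$-exceptional. Thus $X'_t$ is the strict transform of $X_t$, with multiplicity one. Since $G\ge0$, the pair $(\cX',X'_t)$ is plt, so $X'_t$ is normal. Now restrict $G$ to the strict transform of $X_t$ on $W$, which we may assume smooth and which is not a component of $G$. By adjunction, the discrepancies of $X'_t$ are at least those of $X_t$. Hence $X'_t$ has canonical singularities.

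(2) By Koll\'ar's torsion-freeness theorem (see \cite[Theorem 6.3]{Fuj11}), $R^1f_*\cO_{\cX'}$ is torsion-free. Pushing forward $0\to\cO_{\cX'}(-X'_t)\to\cO_{\cX'}\to\cO_{X'_t}\to0$ therefore gives $f_*\cO_{X'_t}=\cO_{Y_t}$.
\end{proof}

\section{Rigid K3 curves}\label{sec:curve}

This section proves Theorem \ref{thm:exist}. Put $\Lambda=\Lambda_1$.

\subsection{A Shimura curve without elliptic points}
Let $E$ be a totally real field of degree $7$. By \cite[Theorem A$'$]{BvGS}, there is a K3 surface with Picard lattice $\langle2\rangle$ whose rational transcendental Hodge structure $\Lambda_\bQ$ has endomorphism algebra $E$. The action of $E$ is self-adjoint \cite{Zar}, so the form on $\Lambda_\bQ$ is the trace of a ternary form $Q$ over $E$. The eigenspaces of $E$ give an orthogonal decomposition
\[\Lambda_\bR=V_1\oplus\dots\oplus V_7\]
into Galois conjugate subspaces of dimension three. The period lies in the complexification of one of them, say $V:=V_1$. Then $V$ has signature $(2,1)$, and $N:=V^\perp$ is negative definite. Consider the disc
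\[\bH:=\cD\cap\bP(V_\bC).\]

Galois conjugation gives three facts about rational objects. An isometry of $\Lambda_\bQ$ preserving $V$ preserves each $V_i$. An isometry of $\Lambda_\bQ$ acting on $V$ by a scalar is $\pm1$. No non-zero vector of $\Lambda_\bQ$ is orthogonal to $V$.

Let $A\subset\Gamma_1$ be the stabilizer of $\bH$. It contains an arithmetic subgroup of $\mathrm{SO}(Q)$. Since $Q$ is definite at the other six real places, $Z_0:=A\backslash\bH$ is compact \cite{BHC}.

The following lemma is a variant of Kneser's construction of neighboring lattices.

\begin{lem}\label{lem:torsion}
After replacing $\Lambda$ by an isometric lattice in $\Lambda_\bQ$, the only elements of finite order in $A$ are $\pm1$.
\end{lem}

\begin{proof}
Choose a basis $b_1,\dots,b_6$ of the space of rational symmetric $3\times3$ matrices such that $b_1,\dots,b_6$ and $b_7:=-(b_1+\dots+b_6)$ are invertible. Over some number field $K$, each $V_i$ has a basis with Gram matrix $b_i$. Let $q$ be a large prime which splits completely in $K$, and fix an embedding $K\subset\bQ_q$. These $21$ vectors then form a basis of $L_0:=\Lambda\otimes\bZ_q$, so that
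\[L_0=\textstyle\bigoplus_{i=1}^7(\bZ_q^3,b_i).\]
Moreover $L_0$ is unimodular, and $b_1,\dots,b_6$ remain a basis modulo $q$.

The diagonal $W\cong\bZ_q^3$ in $L_0$ is saturated and totally isotropic. Choose a Witt decomposition $L_0=W\oplus W'\oplus L_1$, with $W'$ isotropic and dual to $W$, and put
\[L:=q^{-1}W\oplus qW'\oplus L_1.\]
Replace $\Lambda$ by the lattice which equals $L$ at $q$ and $\Lambda$ at all other primes. It lies in the same genus, so it is isometric to $\Lambda_1$.

Let $\gamma$ be an isometry of the new lattice which preserves $V$. It commutes with the projections to the $V_i$. The sum of the projections of $L$ is $q^{-1}L_0$, so $\gamma$ preserves $L_0$. It therefore preserves the image of $qL$ in $L_0/qL_0$, which is the diagonal. Hence $\gamma$ acts modulo $q$ on all seven summands by one and the same matrix. This matrix preserves every $b_i$, hence every quadratic form, so it is $\pm1$. If $\gamma$ has finite order, then $\gamma=\pm1$ by Minkowski's lemma.
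\end{proof}

From now on $\Lambda$ is as in Lemma \ref{lem:torsion}. Then $A/\{\pm1\}$ acts freely on $\bH$.

\subsection{Orbifold points}
For $p\in\bH$, let $G_p$ be its stabilizer in $\Gamma_1$. An element $\gamma\ne\pm1$ does not fix $\bH$ pointwise, so the points with $G_p\ne\{\pm1\}$ form a closed discrete subset of $\bH$. They fall into finitely many $A$-orbits, with representatives $p_1,\dots,p_{s_0}$.

Near such a point $p=[\sigma_p]$, normalize periods by $(\sigma,\bar\sigma_p)=1$. Let $y=\sigma_N\in N_\bC\cong\bC^{18}$ be the component of $\sigma$ in $N_\bC$. Complete $y$ to coordinates $(x,y)$ centered at $p$, so that $\bH=\{y=0\}$.

\begin{lem}\label{lem:pole}
There is a constant $c$ with the following property. For each such $p$ there are $G_p$-invariant holomorphic functions $u=(u_1,\dots,u_{18})$ near $p$ such that
\[u=J(x)y+O(|y|^2),\]
where $\det J\not\equiv0$ and $J^{-1}$ has a pole of order at most $c$ at $x=0$.
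\end{lem}

\begin{proof}
Near $p$, the image of $\bH$ in $\cD/G_p$ is an analytic curve, and the quotient map is a local isomorphism at the points of $\bH\setminus\{p\}$. Pull back generators of the ideal of this curve. They vanish on $\bH$, and their differentials span the conormal space at a general point of $\bH$. So $18$ of them give $\det J\not\equiv0$. We make this choice at $p_1,\dots,p_{s_0}$ and transport it by $A$, which gives a uniform $c$.
\end{proof}

We next pass to a sublattice of prime index. Sublattices of this kind occur in the study of Brauer groups of K3 surfaces; see \cite{MSTV}. For an odd prime $\ell$, let
\[\Omega:=\{w\in\Lambda/\ell\Lambda\mid(w,w)\in-2(\bF_\ell^\times)^2\},\qquad
\Lambda_w:=\{v\in\Lambda\mid(v,w)\equiv0\bmod\ell\}.\]
For $w\in\Omega$, a multiple of $w$ lifts to a vector $k\in\Lambda\otimes\bZ_\ell$ with $(k,k)=-2$, and $\Lambda_w\otimes\bZ_\ell=\bZ_\ell\,\ell k\oplus k^\perp$. So $\Lambda_w$ lies in the genus of $\Lambda_{\ell^2}$ and is isometric to it.

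Let $\Gamma\cong\Gamma_{\ell^2}$ be the group attached to $\Lambda_w$. It acts trivially on $\Lambda/\Lambda_w\subset\Lambda_w^\vee/\Lambda_w$. Hence $\Gamma$ is a subgroup of finite index in $\Gamma_1$ which fixes $w$, and $-1\notin\Gamma$. Therefore
\[Z:=(\Gamma\cap A)\backslash\bH\]
is an \'etale cover of $Z_0$ of genus at least two, with a morphism $\iota:Z\to\Gamma\backslash\cD=\cF_{\ell^2}$. We call a point of $Z$ \textit{special} if its lifts to $\bH$ have non-trivial stabilizer in $\Gamma$.

\begin{lem}\label{lem:sparse}
If $\ell$ is sufficiently large, then $w\in\Omega$ can be chosen so that the number $s$ of special points satisfies $cs<\deg\iota^*\lambda$.
\end{lem}

\begin{proof}
Let $\Xi\subset\Lambda/\ell\Lambda$ be the union of the fixed subspaces of the non-trivial elements of $G_{p_1},\dots,G_{p_{s_0}}$. These subspaces are proper by Minkowski's lemma, so $|\Xi|\le b\ell^{20}$ with $b=\sum|G_{p_j}|$. The set $\Omega$ is $A$-stable, and $|\Omega|\ge\ell^{21}/3$ for large $\ell$. Hence some orbit $Aw\subset\Omega$ satisfies
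\[|Aw\cap\Xi|\le\frac{3b}{\ell}\,|Aw|.\]

Let $e$ be the degree of $Z\to Z_0$. The points of $Z$ above the image of $p_j$ are represented by the points $ap_j$, where $a$ runs over the $e$ right cosets of $\pm(\Gamma\cap A)$ in $A$. If $ap_j$ is special, then $a\gamma a^{-1}$ fixes $w$ for some $1\ne\gamma\in G_{p_j}$, so $a^{-1}w\in\Xi$. The map $a\mapsto\pm a^{-1}w$ from these cosets onto $Aw/\{\pm1\}$ has fibers of equal size. It follows that $s\le3bs_0e/\ell$. On the other hand $\deg\iota^*\lambda=e\deg(\lambda|_{Z_0})$, and the last factor is positive and independent of $\ell$.
\end{proof}

\subsection{Rigidity}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
Take $w$ and $Z$ as in Lemma \ref{lem:sparse}.
\begin{steps}
\item We first construct $\cU\to Z$ and check Definition \ref{def:rigid}(1).

Away from the special points, we pull back the universal family. On a small disc around a special point, $\iota$ lifts to $\bH$, because $\Gamma\cap A$ acts freely. By the surjectivity of the period map and the local Torelli theorem, this lift is the period map of a smooth family of quasi-polarized K3 surfaces. By the global Torelli theorem, that family agrees with the given one over the punctured disc. We glue the families and take the relative ample model of the quasi-polarization. This gives $\cU\to Z$.

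A very general point $p\in\bH$ is orthogonal to no non-zero rational vector, so its K3 surface has Picard number one. Also $p$ lies on no translate $\gamma\bH\ne\bH$ with $\gamma\in\Gamma$. Thus $\iota$ is birational onto its image.

\item Let $\Phi:\Sigma\to\cF_{\ell^2}$ and $\varphi:\Sigma_0\to Z$ be as in Definition \ref{def:rigid}(2), and suppose that $\Phi(\Sigma)\not\subset\iota(Z)$. In this step we produce a normal vector field.

Let $t$ be the coordinate on $\Delta$, and let $R\subset\Sigma_0$ be the preimage of the special points. The action of $\Gamma\cap A$ on $N_\bC$ defines a flat bundle $\cN$ on $Z$. It is unitary because $N$ is definite.

Near a point of $\Sigma_0\setminus R$, each lift of $\varphi$ to $\bH$ extends uniquely to a lift $[\sigma]$ of $\Phi$ to $\cD$. Two such lifts differ by an element of $\Gamma\cap A$. The component $\sigma_N$ vanishes on $\Sigma_0$. It does not vanish identically, for otherwise $\Phi(\Sigma)\subset\iota(Z)$ by the identity theorem. Its order $k\ge1$ along $\Sigma_0$ is the same in all charts, since $\Sigma_0\setminus R$ is connected. So $\sigma\mapsto(t^{-k}\sigma_N)|_{\Sigma_0}$ defines a non-zero holomorphic homomorphism
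\[\alpha:\varphi^*\iota^*\lambda\longrightarrow\varphi^*\cN\qquad\text{on }\Sigma_0\setminus R.\]

\item In this step we bound the poles of $\alpha$ and reach a contradiction.

Let $P\in R$, let $e_P$ be the ramification index of $\varphi$ at $P$, and choose a lift $\tilde\varphi$ of $\varphi$ near $P$. Put $p=\tilde\varphi(P)$. The functions $u$ of Lemma \ref{lem:pole} are invariant under the stabilizer of $p$ in $\Gamma$, so $u\circ\Phi$ is holomorphic near $P$ in $\Sigma$. At the nearby points of $\Sigma_0\setminus\{P\}$ we have
\[u\circ\Phi=t^kJ(x\circ\tilde\varphi)\,\alpha+O(t^{k+1}).\]
Hence $t^{-k}u\circ\Phi$ is holomorphic near $P$, and so is its restriction $J(x\circ\tilde\varphi)\alpha$ to $\Sigma_0$. Thus $\alpha$ has a pole of order at most $ce_P$ at $P$.

Consequently $\varphi^*\iota^*\lambda(-\sum_{P\in R}ce_PP)$ is a subsheaf of $\varphi^*\cN$. Its degree is
\[\deg\varphi\cdot(\deg\iota^*\lambda-cs)>0.\]
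This is impossible, since a flat unitary bundle is semistable of degree zero.\qedhere
\end{steps}
\end{proof}

\section{Rigid K3 fibrations: quasi-\'etale maps}\label{sec:qe}

In this section and the next we fix $n,\kappa,m$ and $\cU\to Z$ as in Definition \ref{def:class}. We write $\cK=\cK(n,\kappa,\cU)$, and we denote the pullback of $\lambda$ to $Z$ again by $\lambda$.

For smooth $Y$, the morphism $X_Y\to Y$ is flat, and its fibers are Gorenstein with rational singularities. So $X_Y$ has canonical singularities, and
\begin{equation}\label{eq:K}
K_{X_Y}\text{ is }\bQ\text{-linearly equivalent to the pullback of }K_Y+\varphi^*\lambda.
\end{equation}

\begin{lem}\label{lem:iitaka}
Every $X\in\cK$ is birational to some $X_Y$, with $Y$ smooth and projective, whose Iitaka fibration is a morphism $X_Y\to Y\to C$. Its very general fiber is a standard product $S_1\times\dots\times S_m\times A$, on which $X_Y\to Y$ restricts to the projection to $A$.
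\end{lem}

\begin{proof}
After blowing up $Y$, we may assume that the Iitaka fibration $Y\to C$ of $K_Y+\varphi^*\lambda$ is a morphism. By \eqref{eq:K}, $X_Y\to C$ is the Iitaka fibration of $X_Y$. Since $\dim Y=n-2m$ equals $\kappa$ or $\kappa+1$, a very general fiber $A$ of $Y\to C$ is a point or a curve with $\deg(K_A+\varphi^*\lambda)=0$. In the second case $A$ has genus at most one, so $\varphi$ is constant on $A$ and $A$ is elliptic. Each $\varphi_i$ is dominant, so the K3 factors have Picard number one.
\end{proof}

\begin{lem}\label{lem:cover}
Let $X'\to X$ be finite and quasi-\'etale. If $X\in\cK$, then $X'\in\cK$.
\end{lem}

\begin{proof}
The variety $X'$ has canonical singularities and Kodaira dimension $\kappa$. Take $X_Y\to Y\to C$ as in Lemma \ref{lem:iitaka}, and a common projective resolution $W$ of $X$ and $X_Y$.

We claim that no prime divisor of $X_Y$ which dominates $C$ is exceptional over $X$. Suppose that $G\subset W$ is the strict transform of such a divisor. As $X$ has canonical singularities, $K_W+G$ and $K_W$ have the same section ring. So $K_W+G$ has Iitaka dimension zero on a very general fiber $W_c$. But $W_c$ maps birationally onto a standard product $F$, and $K_{W_c}$ is effective and contains all exceptional divisors of $W_c\to F$. Hence the non-zero effective divisor cut out by $G$ on $F$ has Iitaka dimension zero. This contradicts Lemma \ref{lem:prod}(1).

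By the claim, the normalization of $X_Y$ in $\bC(X')$ is unramified along all divisors which dominate $Y$. By purity it is \'etale over a general fiber of $X_Y\to Y$, and it splits completely there because the fiber is simply connected. Thus $X'$ is birational to $X_{Y'}$, where $Y'\to Y$ is a smooth model of the algebraic closure of $\bC(Y)$ in $\bC(X')$.
\end{proof}

\begin{lem}\label{lem:quot}
Let $X_Y$ be as in Lemma \ref{lem:iitaka}, and let $G$ be a finite group of birational automorphisms of $X_Y$. Then $G$ acts faithfully on $Y$ by birational maps, $\varphi$ is $G$-invariant, and $\bC(X_Y)^G=\bC(X_{Y''})$ for a smooth model $Y''$ of $\bC(Y)^G$.
\end{lem}

\begin{proof}
Every $g\in G$ preserves the Iitaka fibration. By Lemma \ref{lem:prod}(3), it induces products of isomorphisms between very general fibers. Hence it descends to $Y$, and for very general $y$ it identifies the fibers of $\cU_i$ over $\varphi_i(y)$ and $\varphi_i(gy)$. By Definition \ref{def:rigid}(1) these two points coincide. The identification is then the identity, because the fiber has no other automorphism.

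So $G$ acts on $X_Y=\cU\times_ZY$ through the second factor only. The map $X_Y\dashrightarrow X_{Y''}$ is thus $G$-invariant of degree $|G|$, which proves the lemma.
\end{proof}

\begin{prop}\label{prop:qe}
Let $X_1\to X_2$ be a quasi-\'etale morphism of complete varieties with canonical singularities. Then $X_1\in\cK$ if and only if $X_2\in\cK$.
\end{prop}

\begin{proof}
The finite part of the Stein factorization is again quasi-\'etale, so we may assume that the morphism is finite. If $X_2\in\cK$, we apply Lemma \ref{lem:cover}. Suppose that $X_1\in\cK$. The Galois closure $X'\to X_2$ is quasi-\'etale, so $X'\in\cK$ by Lemma \ref{lem:cover}. Since $\kappa(X_2)=\kappa(X')$, Lemma \ref{lem:quot} gives $X_2\in\cK$.
\end{proof}

\section{Rigid K3 fibrations: deformations}\label{sec:def}

We prove the following more precise form of the deformation invariance of $\cK$.

\begin{prop}\label{prop:def}
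Let $\cX\to T$ be a canonical family with $X_0\in\cK$ for some $0\in T$. Then there are a flat projective morphism $\cY\to T$ with normal irreducible fibers and a morphism $\varphi:\cY^{\sm}\to Z$ such that, for every $t\in T$,
\begin{enumerate}
\item $X_t$ is birational to $\cU\times_ZY_t^{\sm}$, and
\item each $\varphi_i$ is non-constant on $Y_t^{\sm}$.
\end{enumerate}
In particular $X_t\in\cK$ for all $t$.
\end{prop}

\begin{proof}
\begin{steps}
\item In this step we pass to a family of minimal models.

By Lemma \ref{lem:iitaka} and Theorem \ref{thm:gmm}(1), we have $\kappa_\sigma(X_0)=\kappa(X_0)=\kappa$. By Theorem \ref{thm:known}(2), the same equalities hold for every $X_t$. Theorem \ref{thm:gmm} then shows that a resolution of $\cX$ which is projective over $T$ has a good minimal model over $T$. By Lemma \ref{lem:family}(1), we may replace $\cX$ by this model.

Let $g:\cX\to\cC$ be the contraction over $T$ defined by $K_\cX$. By Lemma \ref{lem:family}(2), $X_0\to C_0$ is the Iitaka fibration of $X_0$. By Lemmas \ref{lem:iitaka} and \ref{lem:prod}(2), its very general fiber is isomorphic to a standard product $F$. Now $\cX$ is Cohen--Macaulay and $\cC$ is smooth along $C_0^{\sm}$. Hence $g$ is smooth near $F$.

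\item In this step we extend the K3 fibration of $X_0$ to $\cX$.

If $n-\kappa$ is even, put $\cY=\cC$ and $f=g$. If $n-\kappa$ is odd, the generic fiber of $g$ is smooth of irregularity one. Let $G$ be the closure in $\cX$ of the fiber of its Albanese map over a closed point. For small rational $\epsilon>0$, the pair $(\cX,\epsilon G)$ has a good minimal model over $\cC$ by Theorem \ref{thm:gmm}(3). This model is crepant to $\cX$, because $K_\cX\sim_{\bQ,\cC}0$. Using Lemma \ref{lem:family}(1) again, we replace $\cX$ by it, and we let $f:\cX\to\cY$ be the contraction over $\cC$ defined by $G$. Then $\dim\cY=\dim\cC+1$. By Lemma \ref{lem:prod}, $f$ restricts on a very general fiber of $X_0\to C_0$ to the projection onto the elliptic curve.

In both cases $K_\cX\sim_\bQ f^*D$ for a $\bQ$-Cartier divisor $D$, and all $Y_t$ are normal by Lemma \ref{lem:family}(2). Moreover $X_0\to Y_0$ is birational to the given rigid K3 fibration, which is thus defined by a morphism $\varphi^0:Y_0^{\sm}\to Z$.

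Let $\cY^\circ\subset\cY^{\sm}$ be the open set over which $f$ is smooth. As in Step 1, it meets $Y_0$. The fibers over $\cY^\circ$ are simply connected of dimension $2m$, with trivial canonical class and $h^{2,0}=m$. By the Beauville--Bogomolov decomposition, they are products of $m$ K3 surfaces.

An $f$-ample divisor determines a primitive polarization on each factor. A small deformation of a product of K3 surfaces is a product of deformations of the factors. So the degrees of these polarizations are locally constant, and they equal $2d_1,\dots,2d_m$. As they are distinct, they label the factors globally. We obtain period maps $\Phi_i:\cY^\circ\to\cF_{d_i}$ with $\Phi_i|_{Y_0}=\iota_i\circ\varphi^0_i$.

\item In this step we show that $\Phi=(\Phi_i)$ is a morphism along a general curve in $Y_0$.

Let $\Sigma\subset\cY$ be the intersection of $\dim Y_0-1$ general very ample divisors. Since $Y_0$ is normal, $\Sigma_0$ is a smooth connected projective curve in $Y_0^{\sm}$. It meets $\cY^\circ$, each $\varphi_i^0$ is non-constant on it, and both $\cY$ and $\Sigma$ are smooth over $T$ near it.

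Over $Y_0^{\sm}$, the varieties $X_0$ and $\cU\times_ZY_0^{\sm}$ are crepant to each other. So \eqref{eq:K} gives $D|_{Y_0}\sim_\bQ K_{Y_0}+(\varphi^0)^*\lambda$ on $Y_0^{\sm}$. Comparing this with the formula \eqref{eq:cbf} for $f$, we get
\begin{equation}\label{eq:deg}
B\cdot\Sigma_0+M\cdot\Sigma_0=\deg\big((\varphi^0)^*\lambda|_{\Sigma_0}\big).
\end{equation}

We have $B\cdot\Sigma_0\ge0$, because $\Sigma_0$ meets $\cY^\circ$. Choose $a$ such that $a\lambda$ is very ample. Then $\Phi$ is given by a linear system without fixed components whose members are $\bQ$-linearly equivalent to $aM$. The moving part of its restriction to $\Sigma_0$ has degree $a\deg((\varphi^0)^*\lambda|_{\Sigma_0})$. By \eqref{eq:deg}, the system therefore has no base point on $\Sigma_0$. Hence $\Phi$ is a morphism in a neighborhood of $\Sigma_0$. After shrinking the neighborhood, it takes values in $\prod\cF_{d_i}$.

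\item In this step we identify the generic fiber of $f$.

By Step 3, Definition \ref{def:rigid}(2) applies to $\Phi_i|_\Sigma$ over a small disc around $0$. So $\Phi_i$ maps $\Sigma$ into $\iota_i(Z_i)$. The surfaces $\Sigma$ sweep out a dense subset of $\cY$, so $\Phi_i(\cY^\circ)\subset\iota_i(Z_i)$. As $\iota_i$ is birational onto its image, $\Phi$ lifts to a morphism $\varphi:\cY^{\sm}\to Z$ which extends $\varphi^0$.

For very general $y\in\cY$, there is exactly one isomorphism $f^{-1}(y)\cong\cU_{\varphi(y)}$, by the Torelli theorem and Lemma \ref{lem:prod}(3). Thus the relative Isom scheme has a rational section. In other words, $\cX$ is birational to $\cU\times_Z\cY^{\sm}$ over $\cY$.

\item We now treat an arbitrary $t\in T$.

Since $Y_t$ is a Cartier divisor, $Y_t^{\sm}\subset\cY^{\sm}$. Over $\cY^{\sm}$, the birational map of Step 4 is crepant, and it remains so after adding the pullback of $Y_t$ on both sides. Hence the prime divisor $\cU\times_ZY_t^{\sm}$ has discrepancy $-1$ with respect to $(\cX,X_t)$. This pair is plt, so the divisor is the strict transform of $X_t$. This proves (1).

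Each $\varphi_i$ is non-constant on $Y_0^{\sm}$, hence on $Y_{t'}^{\sm}$ for general $t'$. Choose $\Sigma$ as in Step 3, now general with respect to $Y_t$. For $t'$ near $t$, the curve $\Sigma_{t'}$ lies in $Y_{t'}^{\sm}$, and the degree of $\varphi_i$ on it is constant. This degree is positive for general $t'$, because $\Sigma_{t'}$ is an intersection of ample divisors. This proves (2). Finally, $\kappa(X_t)=\kappa$ by Step 1, so $X_t\in\cK$.\qedhere
\end{steps}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By definition, $\cK$ is closed under birational maps. By Proposition \ref{prop:qe}, it is closed under quasi-\'etale morphisms in both directions. Any two points of a connected base are joined by a chain of irreducible curves. After normalizing these curves, Proposition \ref{prop:def} shows that $\cK$ is closed under deformations.
\end{proof}

\section{Counting and classifying the equivalence classes}\label{sec:app}

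\begin{proof}[Proof of Corollary \ref{cor:all}]
By Theorem \ref{thm:exist}, there are infinitely many choices for the set of degrees $\{2d_1,\dots,2d_m\}$. For each choice, take a curve $C$ which dominates all $Z_i$. Let $Y=C^\kappa$ if $n-\kappa$ is even, and let $Y$ be the product of $C^\kappa$ with an elliptic curve otherwise. Map $Y$ to $Z$ through the first factor. By \eqref{eq:K}, a projective resolution of $X_Y$ belongs to $\cK(n,\kappa,\cU)$.

By Lemmas \ref{lem:iitaka} and \ref{lem:prod}(3), any member of $\cK(n,\kappa,\cU)$ determines the set of degrees. So different choices give disjoint non-empty sets, and each is a union of classes by Theorem \ref{thm:main}.
\end{proof}

For the classification in dimension three we use the following result.

\begin{thm}[\cite{GHS}]\label{thm:GHS}
Fix a smooth projective curve and integers $e$ and $b\ge2e$. The Hurwitz space of its degree $e$ covers with $b$ simple branch points and monodromy group $\mathfrak S_e$ is irreducible, if it is non-empty.
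\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Every $X\in\cK(3,1,\cU)$ is birational to $X_C$ for a cover $\varphi:C\to Z$. This cover is determined by $X$, since $C$ is the base of the Iitaka fibration and $\iota\circ\varphi$ is its period map. So $r(X):=r(\varphi)$ is a birational invariant, and $r(X)\ge1$ by the Hurwitz formula.

\begin{steps}
\item In this step we show that $r$ is an A.Q.E.D. invariant.

For a canonical family, Proposition \ref{prop:def} gives a smooth projective family of curves $\cY\to T$ with a morphism to $Z$. The genus and the degree are constant in this family.

For quasi-\'etale morphisms it suffices, as in Proposition \ref{prop:qe}, to treat a finite Galois cover $X'\to X$ with group $G$. By Lemma \ref{lem:quot}, $G$ acts faithfully on the base $C'$ of $X'$, with quotient $C$, and $\deg\varphi'=|G|\deg\varphi$. Since the cover is quasi-\'etale, $H^0(X,kK_X)=H^0(X',kK_{X'})^G$ for all $k$. Comparing growth rates by means of \eqref{eq:K}, we obtain
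\[\deg(K_{C'}+\varphi'^*\lambda)=|G|\deg(K_C+\varphi^*\lambda).\]
Hence $\deg K_{C'}=|G|\deg K_C$, and $r(X')=r(X)$.

\item In this step we realize every rational $r\ge1$.

For $r=1$, take the identity of $Z$. For $r>1$, choose an \'etale cover $Z'\to Z$ such that $b=2(2g(Z')-2)(r-1)$ is an even integer. A double cover of $Z'$ with $b$ branch points has invariant $r$.

\item In this step we show that covers $\varphi_j:C_j\to Z$, $j=1,2$, with the same invariant $r$ give equivalent threefolds.

An \'etale cover of $C_j$ induces an \'etale cover of $X_{C_j}$. A family of covers of $Z$ induces a flat family of threefolds with canonical singularities. So we may use both operations freely. If $r=1$, then both $X_{C_j}$ are \'etale covers of $\cU$, and we are done. Assume that $r>1$.

Choose an \'etale cover $Z'\to Z$ such that $\pi_1(Z')$ lies in the images of both $\pi_1(C_j)$ and $(2g(Z')-2)(r-1)\ge2$. Replace $C_j$ by the \'etale cover given by the preimage of $\pi_1(Z')$. Then $C_j$ maps to $Z'$, surjectively on fundamental groups.

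As $g(C_j)>g(Z')$, the kernel of $H_1(C_j,\bZ)\to H_1(Z',\bZ)$ is a non-zero direct summand. So for each $k$ there is a homomorphism $\pi_1(C_j)\to\bZ/k$ which is surjective on the kernel of $\pi_1(C_j)\to\pi_1(Z')$. The corresponding cyclic cover of $C_j$ is still surjective on $\pi_1(Z')$. Passing to such covers, we may assume that both maps $C_j\to Z'$ have the same degree $e\ge3$. After a small deformation they are simply branched, each with
\[b=e(2g(Z')-2)(r-1)\ge2e\]
branch points.

The local monodromies generate a normal subgroup of the monodromy group, whose orbits define an intermediate \'etale cover of $Z'$. That cover is trivial by the surjectivity on $\pi_1$. So this subgroup is transitive and generated by transpositions, and it equals $\mathfrak S_e$. By Theorem \ref{thm:GHS}, the two covers belong to one irreducible algebraic family. Hence $X_{C_1}$ and $X_{C_2}$ are A.Q.E.D. equivalent.\qedhere
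\end{steps}
\end{proof}

Taking projective resolutions of the threefolds $X_C$ proves Theorem \ref{thm:toy}.

\begin{thebibliography}{MSTV17}

\bibitem[Amb05]{Amb05} F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005), 385--403.

\bibitem[BvGS24]{BvGS} E. Bayer-Fluckiger, B. van Geemen, M. Sch\"utt, \emph{K3 surfaces with real or complex multiplication}, arXiv:2401.04072.

\bibitem[BHC62]{BHC} A. Borel, Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962), 485--535.

\bibitem[Cat04]{Cat04} F. Catanese, \emph{From Abel's heritage: transcendental objects in algebraic geometry and their algebraization}, in: The legacy of Niels Henrik Abel, Springer, 2004; arXiv:math/0307068.

\bibitem[Cat07]{Cat07} F. Catanese, \emph{Q.E.D. for algebraic varieties}, with an appendix by S. Rollenske, J. Differential Geom. 77 (2007), 43--75.

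\bibitem[Fuj03]{Fuj03} O. Fujino, \emph{A canonical bundle formula for certain algebraic fiber spaces and its applications}, Nagoya Math. J. 172 (2003), 129--171.

\bibitem[Fuj11]{Fuj11} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011), 727--789.

\bibitem[GL13]{GL} Y. Gongyo, B. Lehmann, \emph{Reduction maps and minimal model theory}, Compos. Math. 149 (2013), 295--308.

\bibitem[GHS02]{GHS} T. Graber, J. Harris, J. Starr, \emph{A note on Hurwitz schemes of covers of a positive genus curve}, arXiv:math/0205056.

\bibitem[HMX18]{HMX} C. Hacon, J. McKernan, C. Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. 20 (2018), 865--901.

\bibitem[HX13]{HX} C. Hacon, C. Xu, \emph{Existence of log canonical closures}, Invent. Math. 192 (2013), 161--195.

\bibitem[Huy16]{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ. Press, 2016.

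\bibitem[JJZ25]{JJZ} X. Jiang, J. Jiao, M. Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations with bounded bases}, arXiv preprint, 2025.

\bibitem[Kaw99a]{Kaw99a} Y. Kawamata, \emph{Deformations of canonical singularities}, J. Amer. Math. Soc. 12 (1999), 85--92.

\bibitem[Kaw99b]{Kaw99b} Y. Kawamata, \emph{On the extension problem of pluricanonical forms}, Contemp. Math. 241 (1999), 193--207.

\bibitem[Kol07]{Kol07} J. Koll\'ar, \emph{Kodaira's canonical bundle formula and adjunction}, in: Flips for 3-folds and 4-folds, Oxford Univ. Press, 2007, 134--162.

\bibitem[KM98]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Lai11]{Lai} C.-J. Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. 350 (2011), 533--547.

\bibitem[MSTV17]{MSTV} K. McKinnie, J. Sawon, S. Tanimoto, A. V\'arilly-Alvarado, \emph{Brauer groups on K3 surfaces and arithmetic applications}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017.

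\bibitem[Nak04]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[Nik80]{Nik} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[Tak07]{Tak} S. Takayama, \emph{On the invariance and lower semi-continuity of plurigenera of algebraic varieties}, J. Algebraic Geom. 16 (2007), 1--18.

\bibitem[Zar83]{Zar} Yu. G. Zarhin, \emph{Hodge groups of K3 surfaces}, J. Reine Angew. Math. 341 (1983), 193--220.

\end{thebibliography}
\end{document}
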